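\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\Proof}{\medskip\noindent{\bf Proof:} }
\newcommand{\QED}{\hfill$\blacksquare$\medskip}

\begin{document}

\title[Fully real Schubert problems]{Fully real Schubert problems\\ with two arbitrary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The number of real solutions to an enumerative problem depends on where the real figures imposing its conditions are placed. Following Sottile~\cite{So97}, a problem is {\em fully real} if every solution is real for some general placement. He asked whether this holds for each Schubert problem on each variety of partial flags in $\C^n$ (\cite{So03}, Question~4.9).

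Theorem~6.1 of~\cite{So97} settles the problems with five conditions, two arbitrary and three special. That paper also treats all problems on point-line flags, and problems with Grassmannian conditions on flags of type $(2,n-2)$. Sottile later proved full reality for special conditions on a Grassmannian~\cite{So99}, and for one arbitrary condition together with conditions of codimension one on any flag variety~\cite{So00}. Vakil~\cite{Va} proved it for all problems on Grassmannians and on flag varieties with $n\leq5$. On Grassmannians, flags osculating a real rational normal curve always give real solutions~\cite{MTV}. This fails on other flag varieties, and the substitute conjectured in~\cite{RSSS} was proved for flags of type $(n-2,n-1)$ in~\cite{EGSV}. Coskun~\cite{Co} found degenerations of Vakil's kind for two-step flags. Recently Hodges and Yin~\cite{HY} degenerated every triple intersection to binomial systems. These may have degree greater than one, so reality does not follow.

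We remove the bound on the number of conditions in Sottile's theorem, and relax both the requirement that conditions be special and the limit of two on the others. Schubert conditions are indexed by permutations $w\in S_n$. The special ones arise from $1\,2\cdots n$ by moving one entry. Call $w$ {\em nearly special} if it arises by moving at most two entries, that is, if it has an increasing subsequence of length $n-2$. This includes all conditions of codimension at most two, and all Grassmannian conditions whose partition is a hook or has at most two rows or at most two columns. Two permutations {\em overlap} if each has a descent smaller than some descent of the other. Otherwise they have {\em separated descents}.

\subsection{Theorem}\label{thm:main}
{\em Let $w_1,\ldots,w_m$ be a Schubert problem on any flag variety. Suppose that, among those $w_i$ which are not nearly special, no three overlap pairwise. Then the problem is fully real.}\medskip

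Thus two arbitrary conditions may be combined with any number of nearly special ones. Since Grassmannian permutations never overlap one another, one arbitrary condition may be combined with any number of Grassmannian and nearly special ones. The theorem contains the results of~\cite{So97,So99,So00,Va} on full reality listed above, and its proof is independent of them. It does not answer Sottile's question in full. We make no claim about problems with three pairwise overlapping conditions that are not nearly special, and such problems already occur on two-step flag varieties.

Sections 2 through 4 develop two techniques. The first joins collections of conditions by means of the well-known degeneration of the diagonal to a union of products of opposite Schubert varieties (see~\cite{Br}). The second degenerates subvarieties along root subgroups, as in the work of Vakil~\cite{Va} and Knutson~\cite{Kn14}. In Section 5 we apply it to four small flag varieties. Section 6 contains the main new step: a nearly special condition on an arbitrary Richardson variety can be transferred to one of these four. Such a transfer to projective space underlies Sottile's proof of the Pieri formula~\cite{So96}. Related computations of intersection numbers use quadrics like those of \S\ref{sec:hook} (Bergeron and Sottile~\cite{BS}) and parallel classes like those of \S\ref{sec:line} (Yu~\cite{Yu}).

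Section 7 treats separated descents. It combines the resolution of Kempf and Laksov~\cite{KL} with Knutson's descent-cycling~\cite{Kn01}. Rules for these intersection numbers appear in~\cite{Hu,KZ}, and Samuel~\cite{Sa} discusses them in connection with dominant permutations. Theorem~\ref{thm:main} is proved in Section 8, and Section 9 adds conditions of incidence with curves and other projective varieties.

\section{Enumerative problems and witnesses}

\subsection{Conventions}
Fix $n\geq3$, as smaller $n$ are trivial. Let $G=GL_n\C$, with diagonal torus $T$. For $D\subset\{1,\ldots,n-1\}$, let $X_D$ be the variety of flags in $\C^n$ whose subspaces have the dimensions in $D$. We write $X$ for the variety of complete flags and $Y$ for any $X_D$. Subvarieties are closed, irreducible over $\C$, and defined over $\R$.

A tuple of flags or of elements of $G$ is {\em general} if it lies in a suitable dense Zariski open set. General real tuples are dense among real tuples in the classical topology. By Kleiman's Theorem~\cite{Kl}, general translates of subvarieties of $Y$ meet properly and generically transversally. In particular, they do not meet if their codimensions sum to more than $\dim Y$. If the sum is $\dim Y$, they meet transversally, and the common points avoid any given proper closed subset of any one of them.

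\subsection{Witnesses}\label{sec:witness}
A list $\cA=(A_1,\ldots,A_m)$ of subvarieties of $Y$ is an {\em enumerative problem} if their codimensions sum to $\dim Y$. Its degree $\deg\cA$ is their intersection number. An {\em instance} is a list of translates $(g_1A_1,\ldots,g_mA_m)$. A real instance is a {\em witness} if there are $\deg\cA$ real points at which the $g_iA_i$ are smooth and meet transversally.

By the implicit function theorem, witnesses form an open subset of $G(\R)^m$. A general real instance has exactly $\deg\cA$ solutions, so it is a witness if and only if all of them are real. Thus $\cA$ is fully real if and only if it has a witness. When $\deg\cA\leq1$, every general real instance is a witness.

\subsection{Schubert varieties}\label{sec:schubert}
Let $F$ and $F'$ be the opposite coordinate flags, with $F_q=\Span{e_n,\ldots,e_{n+1-q}}$ and $F'_q=\Span{e_1,\ldots,e_q}$. The Schubert cells of a complete flag are the orbits of its stabilizer on $Y$, and their closures are its Schubert varieties. For $w\in S_n$, let $\Omega_wF\subset X$ be the closure of the cell of $F$ containing the flag with subspaces $\Span{e_{w(1)},\ldots,e_{w(p)}}$, and set $\Omega_w(gF)=g\,\Omega_wF$. Its codimension is the length $\ell(w)$. It is pulled back from $X_D$ exactly when $D$ contains every descent of $w$.

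Let $\pi_i$ be the $\PP^1$-bundle which forgets the $i$th subspace of a complete flag. For a subvariety $W\subset X$, set
$$
\partial_iW\ :=\ \pi_i^{-1}(\pi_i W).
$$
This is either $W$ or a subvariety of dimension $\dim W+1$, and $\partial_i$ commutes with translation. If $i$ is not a descent of $w$, then $\partial_i\Omega_w=\Omega_w$. If it is, then $\partial_i\Omega_w=\Omega_{ws_i}$, where $s_i=(i,i+1)$, and $\pi_i$ is injective on the open cell of $\Omega_w$.

\subsection{$r$-real lists}
A list $\cA$ of subvarieties of $Y$ is {\em $r$-real} if there are real translates of its members and real flags $H^1,\ldots,H^r$ with the following property. Whenever Schubert varieties of $H^1,\ldots,H^r$, one for each flag, complete these translates to an enumerative problem, the resulting instance is a witness.

Only finitely many problems are involved. The choices with this property therefore form an open set, and we may take them to be general. An enumerative problem is $0$-real exactly when it is fully real. The empty list is $1$-real, as is a single Schubert variety, since the problems concerned have degree at most one.

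\section{Gluing}

Let $\tau(t):=\mbox{\rm diag}(t,t^2,\ldots,t^n)$. For a $T$-fixed point $y\in Y$, let $C_y$ and $C'_y$ be the Schubert cells of $F$ and of $F'$ containing $y$. The standard affine chart centred at $y$ is a product $C_y\times C'_y$ of coordinate subspaces, on which
$$
\tau(t)\cdot(x,z)\ =\ (L_tx,\ M_t^{-1}z).
$$
Here $L_t$ and $M_t$ are diagonal matrices whose entries are positive powers of $t$.

\subsection{Lemma}\label{lem:glue}
{\em Suppose the lists $\cA$ and $\cB$ together form an enumerative problem, and let $c$ be the total codimension of $\cA$. Suppose that for each $y$ with $\dim C_y=c$, the members of $\cA$ meet $C_y$ transversally in $\deg(\cA,\overline{C_y})$ real points, and those of $\cB$ meet $C'_y$ transversally in $\deg(\cB,\overline{C'_y})$ real points. Then $(\tau(t)\cA,\cB)$ is a witness for all small real $t\neq0$.}

\Proof
Fix $y$, one of the given points $a\in C_y$, and one of the given points $b\in C'_y$. By transversality, near $a$ the intersection of $\cA$ is a graph $x=\alpha(z)$, and near $b$ the intersection of $\cB$ is a graph $z=\beta(x)$. Here $\alpha$ and $\beta$ are analytic near $0$, with real coefficients. The points $\tau(t)\cdot(\alpha(z),z)$ and $(x,\beta(x))$ coincide exactly when
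$$
x\ =\ L_t\,\alpha(z)\qquad\mbox{and}\qquad z\ =\ M_t\,\beta(x).
$$
At $t=0$ these equations read $x=z=0$. So for small real $t$ they have a nondegenerate real solution, which tends to $0$ with $t$. For $t\neq0$ this gives a real transverse point $p(t)$ of $(\tau(t)\cA,\cB)$. As $t\to0$ we have $p(t)\to b$ and $\tau(t)^{-1}p(t)\to a$. Different pairs $(a,b)$ therefore give different points.

We obtain $\sum_y\deg(\cA,\overline{C_y})\cdot\deg(\cB,\overline{C'_y})$ points. This sum is $\deg(\cA,\cB)$, as the classes of the $\overline{C_y}$ and the $\overline{C'_y}$ are dual bases of the cohomology of $Y$.
\QED

\subsection{Theorem}\label{thm:glue}
{\em If $\cA$ is $(r+1)$-real and $\cB$ is $(s+1)$-real, then $(\cA,\cB)$ is $(r+s)$-real.}

\Proof
Make general choices of translates and flags as in the definition. Translate each of the two configurations as a whole, so that the last flag for $\cA$ is $F$ and the last flag for $\cB$ is $F'$. Now choose Schubert varieties of the other $r+s$ flags completing $(\cA,\cB)$ to an enumerative problem, and append each to its own list. By generality, the intersections of these lists with Schubert varieties of $F$ and $F'$ of complementary dimension lie in the open cells. Thus Lemma~\ref{lem:glue} applies. One small $t$ serves for all of the finitely many choices.
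\QED

\section{Shifting}

For $a\neq b$, the {\em root subgroup} $x_{ab}(t)$ sends $e_b$ to $e_b+te_a$ and fixes the other basis vectors.

\subsection{Shifting systems}
A finite set $\cC$ of subvarieties of $Y$ is a {\em shifting system} if it contains the $T$-fixed points and has the following property. Whenever $Z\in\cC$ is not stable under a root subgroup $x$, the closure $S$ of $\bigcup_t x(t)Z$ belongs to $\cC$, and some line bundle on $S$ has sections $f$ and $g$ such that
\begin{enumerate}
\item[(i)] $f=tg$ on $x(t)Z$ for every $t\in\C$, and
\item[(ii)] $g\neq0$, and the divisor of $g$ is a sum of distinct members of $\cC$.
\end{enumerate}
Note that $S$ is irreducible of dimension $\dim Z+1$.

\subsection{Lemma}\label{lem:birational}
{\em Let $\cC$ be a shifting system on $Y$, let $y$ be a $T$-fixed point, and let $x_1,\ldots,x_c$ be root subgroups. Then the map
$$
(t_1,\ldots,t_c)\ \longmapsto\ x_1(t_1)\cdots x_c(t_c)\,y
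$$
either has image of dimension less than $c$, or is birational to a member of $\cC$.}

\Proof
This holds for $c=0$. If $c>0$ and the image has dimension $c$, then by induction the map given by $x_2,\ldots,x_c$ is birational to some $Z\in\cC$, and $Z$ is not stable under $x_1$. The map $\C\times Z\to S$ sending $(t,z)$ to $x_1(t)z$ is birational, as $t=f/g$ recovers $t$ and hence $z$.
\QED

\subsection{Theorem}\label{thm:shift}
{\em Let $\cC$ be a shifting system. There is a single real flag $H$ such that $(Z,\Omega)$ is a witness for every $Z\in\cC$ and every Schubert variety $\Omega$ of $H$ of complementary dimension.}

\Proof
Say that $H$ {\em serves} $Z$ if this holds for $Z$. List the root subgroups $x_{ab}$ with $a<b$ as $x_1,\ldots,x_N$, with $b-a$ weakly decreasing. Then the group $U_j$ generated by $x_1,\ldots,x_j$ is normal in the unitriangular group $U_N$. Let $\cC_j$ be the set of $U_j$-stable members of $\cC$. Those in $\cC_N$ are Schubert varieties, so any general real flag serves them. As $\cC_0=\cC$, it suffices to pass from a flag $H$ serving $\cC_j$ to one serving $\cC_{j-1}$.

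Set $x=x_j$ and let $Z\in\cC_{j-1}-\cC_j$, with $S,f,g$ as in the definition. Let $\cZ\subset Y\times\PP^1$ be the closure of the family with fibres $x(t)Z$ for $t\in\C$. It is flat over $\PP^1$. By (i), the equation $g=t^{-1}f$ holds on $\cZ$ for $t\neq0$. Hence the fibre $\cZ_\infty$ is a subscheme of the zero scheme of $g$, and both have pure dimension $\dim Z$. By (ii), $\cZ_\infty$ is generically reduced, and its components $Z_1,\ldots,Z_l$ belong to $\cC$. In particular $[Z]=[Z_1]+\cdots+[Z_l]$.

Each $x(t)Z$ is $U_{j-1}$-stable by normality, and so is $\cZ_\infty$. Since $x(s)x(t)Z=x(s+t)Z$, the fibre $\cZ_\infty$ is also stable under $x$. As $U_j$ is connected, every $Z_i$ lies in $\cC_j$.

The map $\cZ\to\PP^1$ is smooth along a dense open subset of $\cZ_\infty$. We may take $H$ general. Then, for each of the finitely many $Z$, any Schubert variety $\Omega$ of $H$ of complementary dimension meets $\cZ_\infty$ only in that open subset. It does so transversally, in $\sum_i\deg(Z_i,\Omega)=\deg(Z,\Omega)$ real points. By the implicit function theorem, these deform to real transverse points of $x(t)Z\cap\Omega$ for all large real $t$. Thus $x(-t)H$ serves every $Z\in\cC_{j-1}-\cC_j$ when $t$ is large. It also serves the members of $\cC_j$, as they are stable under $x$.
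\QED

\section{Points, lines, and hyperplanes}

\subsection{Theorem}\label{thm:systems}
{\em Each of $X_{\{1\}}$, $X_{\{1,n-1\}}$, $X_{\{1,2\}}$, and $X_{\{n-2,n-1\}}$ has a shifting system.}\medskip

On $X_{\{1\}}=\PP^{n-1}$, with coordinates $p_i$, take the coordinate subspaces, and for $x_{ab}$ take $f=p_a$ and $g=p_b$. Duality identifies $X_{\{n-2,n-1\}}$ with $X_{\{1,2\}}$ and carries $x_{ab}(t)$ to $x_{ba}(-t)$. Two cases remain. In each we identify $S$ by giving a member of $\cC$ of dimension $\dim Z+1$ which contains every $x(t)Z$.

\subsection{A point on a hyperplane}\label{sec:hook}
A point of $X_{\{1,n-1\}}$ is given by a nonzero vector $p$ and a nonzero covector $h$ with $\sum_ip_ih_i=0$. For $A\subset\{1,\ldots,n\}$, set $q_A:=\sum_{i\in A}p_ih_i$. Given nonempty sets $P,Q\subset\{1,\ldots,n\}$ and a partition of $P\cap Q$ into blocks of size at least two, define $Z$ by
$$
p_i=0\ \ (i\notin P),\qquad h_i=0\ \ (i\notin Q),\qquad q_A=0\ \ (A\mbox{ a block}).
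$$
The cone over $Z$ is a product of an affine space and irreducible quadrics. So $Z$ is irreducible, of dimension $|P|+|Q|-\#\{\mbox{blocks}\}-2$. Let $\cC$ be the set of all such $Z$. The $T$-fixed points have $P=\{i\}$ and $Q=\{j\}$ with $i\neq j$.

For $b\in P$, the divisor of $p_b$ on $Z$ is a sum of distinct members of $\cC$. Indeed, it is obtained by removing $b$ from $P$ and from its block, if it has one. The only exception is a block $\{b,c\}$, whose equation becomes $p_ch_c=0$, giving two reduced components. Components with $P$ or $Q$ empty are discarded. The same holds for $h_a$ with $a\in Q$.

The root subgroup $x_{ab}(t)$ replaces $p_a$ by $p_a+tp_b$ and $h_b$ by $h_b-th_a$. It therefore adds $tp_bh_a$ to $p_ah_a$ and subtracts the same from $p_bh_b$. There are three cases.

(1) Suppose $b\in P$ and $a\notin P$. To obtain $S$, add $a$ to $P$. If $a,b\in Q$, also add $a$ to the block of $b$. If $a\in Q$ and $b\notin Q$, also add $b$ to $Q$ and make $\{a,b\}$ a block. Take $f=p_a$ and $g=p_b$.

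(2) Suppose $a\in Q$ and $b\notin Q$. This is dual to (1), with $f=-h_b$ and $g=h_a$.

(3) Otherwise $x_{ab}$ preserves the linear equations of $Z$. It preserves the quadrics too, unless $a$ and $b$ lie in different blocks $A$ and $B$. In that case $S$ is obtained by merging $A$ and $B$, and we take $f=q_A$ and $g=p_bh_a$. Since $|A\cup B|\geq4$, the divisors of $p_b$ and $h_a$ on $S$ are irreducible and distinct.

Thus $\cC$ is a shifting system.

\subsection{A point on a line}\label{sec:line}
Represent a flag $K_1\subset K_2$ by an $n\times2$ matrix whose columns span $K_2$ and whose first column spans $K_1$. Let $r_1,\ldots,r_n$ be its rows, set $r_0:=(0,1)$, and write $[i,j]:=\det(r_i,r_j)$. For $i,j\geq1$ these are the Pl\"ucker coordinates of $K_2$, while the $[i,0]$ are the coordinates of $K_1$.

Consider a set $I$ with $0\in I\subset\{0,\ldots,n\}$ and a partition of $I$ into blocks, at least two of which meet $\{1,\ldots,n\}$. Define $Z$ by
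$$
r_i=0\ \ (i\notin I),\qquad [i,j]=0\ \ (i,j\mbox{ in the same block}).
$$
The matrices representing points of $Z$ are those of rank two in a product $\prod_AM_A$ over the blocks $A$. If $0\in A$, then $M_A$ is the linear space of rows $r_i=\lambda_iv_A$ for $i\in A$, where $v_A=(0,1)$ and $\lambda_0=1$. Otherwise $M_A$ is the variety of $|A|\times2$ matrices of rank at most one. Away from its origin, which has codimension at least two, it has local coordinates $\lambda_i$ and $z_A$, where $r_i=\lambda_iv_A$ and $v_A$ is $(1,z_A)$ or $(z_A,1)$. Hence $Z$ is irreducible, of dimension $|I|+\#\{\mbox{blocks}\}-5$. Let $\cC$ be the set of all such $Z$. The $T$-fixed points have two blocks, $\{i\}$ and $\{0,j\}$.

Suppose $b$ and $c$ lie in different blocks $B$ and $C$. In the local coordinates above,
$$
[b,c]\ =\ \lambda_b\,\lambda_c\,\det(v_B,v_C).
$$
So the divisor of $[b,c]$ on $Z$ is reduced. Each component is obtained by merging $B$ and $C$, or by deleting from $I$ one of $b,c$ which is nonzero and not alone in its block. Those containing a matrix of rank two are members of $\cC$, and the others are discarded.

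The root subgroup $x_{ab}(t)$ replaces $r_a$ by $r_a+tr_b$. It preserves $Z$ if $b\notin I$, if $a$ and $b$ share a block, or if $\{a\}$ is a block. Otherwise there are two cases.

(1) If $a\notin I$, then $S$ is obtained by adding $a$ to the block of $b$. Let $c$ lie in any other block.

(2) If $a\in I$, let $c$ be another element of its block. Then $S$ is obtained by splitting $\{a\}$ off from that block.

In both cases $[a,c]=t\,[b,c]$ on $x_{ab}(t)Z$, and $b,c$ lie in different blocks of $S$. We take $f=[a,c]$ and $g=[b,c]$. This proves Theorem~\ref{thm:systems}.
\QED

\section{Nearly special Schubert varieties}

\subsection{Richardson varieties}\label{sec:richardson}
A nonempty intersection $R=\Omega_uF\cap\Omega_vF'$ is irreducible of the expected dimension $e$. The parametrization of its dense Deodhar component (\cite{De}; \cite{MR}, Proposition~5.2) is a birational map
$$
\C^e\ \dashrightarrow\ R,\qquad (t_1,\ldots,t_e)\ \longmapsto\ \gamma(t_1,\ldots,t_e)\,F'.
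$$
Here $\gamma$ is a product of signed permutation matrices and of $e$ factors of the form $x_{j+1,j}(t_i)$, one for each variable.

\subsection{Theorem}\label{thm:sweep}
{\em Let $Y$ be one of the four varieties of Theorem~\ref{thm:systems}, with projection $\rho:X\to Y$. If $W\subset Y$ is $1$-real, then every variety
$$
\Psi\ =\ \partial_{i_1}\cdots\partial_{i_r}\,\rho^{-1}(W)
$$
is $2$-real.}

\Proof
Let $c$ be the codimension of $W$. We omit those $\partial_i$ which have no effect, so that $\Psi$ has codimension $c-r$. Let $R$ be a Richardson variety of dimension $c-r$. Let $\widetilde R$ be the variety of sequences $(E^0,\ldots,E^r)$ of complete flags with
$$
E^0\in R\qquad\mbox{and}\qquad \pi_{i_j}(E^{j-1})=\pi_{i_j}(E^j)\quad\mbox{for }1\leq j\leq r.
$$
This is a tower of $\PP^1$-bundles over $R$, of dimension $c$. Define $\varphi:\widetilde R\to Y$ by $\varphi(E^0,\ldots,E^r)=\rho(E^r)$. For $g\in G$, every point of $R\cap g\Psi$ is the first term of a sequence in $\varphi^{-1}(gW)$.

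With $\gamma$ as in \S\ref{sec:richardson}, a birational parametrization of $\widetilde R$ is given by
$$
E^j\ =\ \gamma(t_1,\ldots,t_{c-r})\;x_{i_1+1,i_1}(z_1)\cdots x_{i_j+1,i_j}(z_j)\;F'.
$$
Move the signed permutation matrices to the right, conjugating the root subgroups they pass. Up to signs of the parameters, $\varphi$ then has the form in Lemma~\ref{lem:birational}. Let $\cC$ be the shifting system on $Y$. We conclude that either $\dim\varphi(\widetilde R)<c$, or $\varphi$ is birational onto some $Z\in\cC$. In the second case $\varphi$ is an isomorphism over a dense open subset $Z_R$ of $Z$, as $\widetilde R$ is projective.

Take a general flag $H$ as in Theorem~\ref{thm:shift}, and a general flag $H'$ showing that $W$ is $1$-real. Choose $a,b\in G(\R)$ with $aH=F$ and $bH'=F'$. By Lemma~\ref{lem:glue}, for small $t\neq0$ the pair $(\tau(t)aZ,\,bW)$ is a witness for every $Z\in\cC$ of dimension $c$. Thus the $g\in G(\R)$ for which all these $(Z,gW)$ are witnesses form a nonempty open set. Choose $g$ general in this set.

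For every $R$, the variety $gW$ now misses $\varphi(\widetilde R)$ in the first case, and meets it only in real points of $Z_R$ in the second. Such a point has a unique preimage under $\varphi$, which must be real. Hence $R\cap g\Psi$ consists of real points. Since $(F,F')$ lies in the dense orbit of pairs of flags and $g$ is general, the instances $(g\Psi,\Omega_uF,\Omega_vF')$ are general. They are therefore witnesses.
\QED

\subsection{Corollary}\label{cor:nearly}
{\em If $w$ is nearly special, then $\Omega_w$ is $2$-real.}

\Proof
Let $w$ be increasing on a set $J$ of $n-2$ positions. If $J$ is not an interval, it has successive elements $a<b$ with $b-a\geq2$. As $w(a)<w(b)$, there is some $i$ with $a\leq i<b$ and $w(i)<w(i+1)$. At most one of $i,i+1$ lies in $J$, so $ws_i$ is again nearly special. It is longer than $w$, and $\Omega_w=\partial_i\Omega_{ws_i}$.

Repeating this, we find $\Omega_w=\partial_{i_1}\cdots\partial_{i_r}\Omega_v$, where $v$ is increasing on an interval of $n-2$ positions. The descents of $v$ lie in $\{1,2\}$, in $\{1,n-1\}$, or in $\{n-2,n-1\}$. So $\Omega_v=\rho^{-1}(W)$ for a Schubert variety $W$ in one of the varieties of Theorem~\ref{thm:systems}. As $W$ is $1$-real, Theorem~\ref{thm:sweep} applies.
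\QED

\section{Separated descents}

The {\em code} of $u\in S_n$ is the sequence $c_j=\#\{i>j\mid u(i)<u(j)\}$. The permutation $u$ is {\em dominant} if its code is weakly decreasing.

\subsection{Lemma}\label{lem:dominant}
{\em If $u$ is dominant, then $\Omega_u$ is $2$-real.}

\Proof
The identity is nearly special, so assume $c_1>0$. For a flag $H$, we have
$$
\Omega_uH\ =\ \{E\in X\mid E_j\subset H_{n-c_j}\mbox{ for all }j\}.
$$
Indeed, the right side contains $\Omega_uH$, as $u(i)>c_i\geq c_j$ for $i\leq j$. It is a tower of projective bundles, of codimension $\sum_jc_j=\ell(u)$.

For $1\leq l\leq c_1$, set $a_l:=\#\{j\mid c_j\geq l\}$. Let $h_1,\ldots,h_{c_1}$ be independent real hyperplanes, and let $H$ be a real flag with $H_{n-l}=h_1\cap\cdots\cap h_l$. Then $\Omega_uH$ is the intersection of the special Schubert varieties $\{E\mid E_{a_l}\subset h_l\}$. For general hyperplanes this intersection is generically transverse. By Corollary~\ref{cor:nearly} and Theorem~\ref{thm:glue}, the list of these special Schubert varieties is $2$-real. Its general witnesses are then witnesses for $\Omega_uH$.
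\QED

\subsection{Lemma}\label{lem:cycle}
{\em Suppose the list $(\cA,W)$ on $X$ is $1$-real and $\partial_iA=A$ for every $A$ in $\cA$. Then $(\cA,\partial_iW)$ is $1$-real.}

\Proof
We may assume $\partial_iW\neq W$. Choose general translates and a general flag $H$ showing that $(\cA,W)$ is $1$-real, and keep the same names for the translates. Let $E$ be a solution to an enumerative problem $(\cA,\partial_iW,\Omega_wH)$. There is a flag $E'\in W$ with $\pi_i(E')=\pi_i(E)$. It lies in every member of $\cA$ and in $\partial_i\Omega_wH$.

The list $(\cA,W,\Omega_wH)$ has total codimension $\dim X+1$, so its intersection is empty. Thus $i$ is a descent of $w$, and $E'$ solves the enumerative problem $(\cA,W,\Omega_{ws_i}H)$. Therefore $E'$ and $\pi_i(E)$ are real. By generality, $E$ and its complex conjugate lie in the open cell of $\Omega_wH$, where $\pi_i$ is injective. Hence $E$ is real.
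\QED

\subsection{Theorem}\label{thm:chain}
{\em Let $w_1,\ldots,w_m$ be permutations other than the identity. Suppose that for $i<j$, no descent of $w_i$ exceeds any descent of $w_j$. Then $(\Omega_{w_1},\ldots,\Omega_{w_m})$ is $1$-real.}

\Proof
This holds for $m=0$, so by induction $\cA=(\Omega_{w_2},\ldots,\Omega_{w_m})$ is $1$-real. Let $k$ be the last descent of $w_1$. Every member of $\cA$ is fixed by $\partial_1,\ldots,\partial_{k-1}$.

Let $u$ be obtained from $w_1$ by sorting its first $k$ entries into decreasing order. Its code is $(u(1)-1,\ldots,u(k)-1,0,\ldots,0)$, so $u$ is dominant. By Lemma~\ref{lem:dominant} and Theorem~\ref{thm:glue}, $(\cA,\Omega_u)$ is $1$-real. The sorting can be done by transpositions $s_i$ with $i<k$, each increasing the length. Thus $\Omega_{w_1}=\partial_{i_1}\cdots\partial_{i_r}\Omega_u$ with every $i_j<k$. Now apply Lemma~\ref{lem:cycle} $r$ times.
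\QED

\section{Fully real problems on flag varieties}

By Corollary~\ref{cor:nearly}, Theorem~\ref{thm:main} is a case of the following.

\subsection{Theorem}\label{thm:general}
{\em Suppose the pullback to $X$ of an enumerative problem on $X_D$ consists of $2$-real subvarieties together with Schubert varieties $\Omega_{w_1},\ldots,\Omega_{w_m}$, where no three of the $w_i$ overlap pairwise. Then the problem is fully real.}

\Proof
Let $e$ be the dimension of the fibres of $X\to X_D$. The sum of the Schubert divisors $\Omega_{s_i}$ is ample, so some $e$ of them, with repetitions allowed, have positive intersection number with a fibre. Append these to the pullback. They are $2$-real by Corollary~\ref{cor:nearly}, and we obtain an enumerative problem on $X$. Any translates of these $e$ divisors have a common point in each fibre, so every solution on $X_D$ lifts to a solution on $X$. It thus suffices to treat the case $X_D=X$.

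Discard any $w_i$ equal to the identity. Write $i\preceq j$ if no descent of $w_i$ exceeds any descent of $w_j$. This relation is transitive. Both $i\preceq j$ and $j\preceq i$ hold only when $w_i$ and $w_j$ have the same single descent, and we break such ties by the order of the indices. The result is a partial order on $\{1,\ldots,m\}$ in which distinct $i$ and $j$ are incomparable exactly when $w_i$ and $w_j$ overlap. It has no antichain of size three. By Dilworth's Theorem~\cite{Di}, it is a disjoint union of two chains, possibly empty.

By Theorem~\ref{thm:chain}, each chain gives a $1$-real list. By Theorem~\ref{thm:glue}, the first list remains $1$-real as the $2$-real subvarieties are appended one at a time. Joining it to the second gives a $0$-real list, again by Theorem~\ref{thm:glue}.
\QED

\subsection{Corollary}
{\em A Schubert problem on a flag variety is fully real in each of the following cases.
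\begin{enumerate}
\item[(a)] All but two of its conditions are nearly special or dominant.
\item[(b)] All but one of its conditions are Grassmannian, nearly special, or dominant.
\item[(c)] $n\leq5$.
\end{enumerate}}

\Proof
Parts (a) and (b) follow from Theorem~\ref{thm:general}, Corollary~\ref{cor:nearly}, and Lemma~\ref{lem:dominant}, since two permutations with one descent each cannot overlap. For (c), which is due to Vakil, the only permutation with $n\leq4$ that is not nearly special is $4321$, and it can occur at most once. If $w\in S_5$ is not nearly special, its non-inversions form a graph on five vertices with no triangle. This graph has at most six edges, so $\ell(w)\geq4$. As $\dim X=10$, a problem has at most two such conditions, and (a) applies.
\QED

\section{Flags meeting rational normal curves}

For a subvariety $C\subset\PP^{n-1}$ and $k\in D$, let $\Psi_k(C)\subset X_D$ be the variety of flags $E$ for which $\PP(E_k)$ meets $C$. Theorem~11.1 of~\cite{So97} concerns planes of codimension two meeting rational normal curves. It extends to planes of any dimension and to flags.

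\subsection{Theorem}
{\em Consider an enumerative problem on $X_D$ given by Schubert varieties satisfying the hypothesis on overlaps in Theorem~\ref{thm:main}, together with varieties $\Psi_{k_1}(C_1),\ldots,\Psi_{k_l}(C_l)$. Suppose each $C_j$ meets some real linear space of complementary dimension transversally in $\deg C_j$ real points. Then the problem is fully real. This holds in particular when the $C_j$ are real translates of the standard rational normal curve.}

\Proof
The hypothesis says that $C_j\subset X_{\{1\}}$ is $1$-real. The pullback of $\Psi_k(C_j)$ to $X$ is $\partial_{k-1}\cdots\partial_1\rho^{-1}(C_j)$, where $\rho:X\to X_{\{1\}}$. It is $2$-real by Theorem~\ref{thm:sweep}, so Theorem~\ref{thm:general} applies. A rational normal curve has degree $n-1$, and it meets the hyperplane spanned by any $n-1$ of its real points transversally in exactly those points.
\QED

\begin{thebibliography}{99}

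\bibitem{BS} N.~Bergeron and F.~Sottile, {\em A Pieri-type formula for isotropic flag manifolds}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem{Br} M.~Brion, {\em Lectures on the geometry of flag varieties}, in Topics in Cohomological Studies of Algebraic Varieties, Birkh\"auser, 2005.

\bibitem{Co} I.~Coskun, {\em A Littlewood--Richardson rule for two-step flag varieties}, Invent. Math. 176 (2009).

\bibitem{De} V.~Deodhar, {\em On some geometric aspects of Bruhat orderings. I}, Invent. Math. 79 (1985).

\bibitem{Di} R.~P. Dilworth, {\em A decomposition theorem for partially ordered sets}, Ann. of Math. 51 (1950).

\bibitem{EGSV} A.~Eremenko, A.~Gabrielov, M.~Shapiro, and A.~Vainshtein, {\em Rational functions and real Schubert calculus}, Proc. Amer. Math. Soc. 134 (2006).

\bibitem{HY} R.~Hodges and H.~Yin, {\em The weight of three flags}, arXiv:2612.45309.

\bibitem{Hu} D.~Huang, {\em Schubert products for permutations with separated descents}, arXiv:2105.01591.

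\bibitem{KL} G.~Kempf and D.~Laksov, {\em The determinantal formula of Schubert calculus}, Acta Math. 132 (1974).

\bibitem{Kl} S.~Kleiman, {\em The transversality of a general translate}, Compositio Math. 28 (1974).

\bibitem{Kn01} A.~Knutson, {\em Descent-cycling in Schubert calculus}, Experiment. Math. 10 (2001).

\bibitem{Kn14} A.~Knutson, {\em Schubert calculus and shifting of interval positroid varieties}, arXiv:1408.1261.

\bibitem{KZ} A.~Knutson and P.~Zinn-Justin, {\em Schubert puzzles and integrability III: separated descents}, arXiv:2306.13855.

\bibitem{MR} B.~R. Marsh and K.~Rietsch, {\em Parametrizations of flag varieties}, Represent. Theory 8 (2004).

\bibitem{MTV} E.~Mukhin, V.~Tarasov, and A.~Varchenko, {\em The B. and M. Shapiro conjecture in real algebraic geometry and the Bethe ansatz}, Ann. of Math. 170 (2009).

\bibitem{RSSS} J.~Ruffo, Y.~Sivan, E.~Soprunova, and F.~Sottile, {\em Experimentation and conjectures in the real Schubert calculus for flag manifolds}, Experiment. Math. 15 (2006).

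\bibitem{Sa} M.~J. Samuel, {\em Dominant permutations, positive mixed-variable formulas, and product-splitting equivalence for (double) Schubert polynomials}, arXiv:2611.10953.

\bibitem{So96} F.~Sottile, {\em Pieri's formula for flag manifolds and Schubert polynomials}, Ann. Inst. Fourier 46 (1996).

\bibitem{So97} F.~Sottile, {\em Real enumerative geometry and effective algebraic equivalence}, J. Pure Appl. Algebra 117/118 (1997). Theorem numbers refer to arXiv:alg-geom/9602005.

\bibitem{So99} F.~Sottile, {\em The special Schubert calculus is real}, Electron. Res. Announc. Amer. Math. Soc. 5 (1999).

\bibitem{So00} F.~Sottile, {\em Some real and unreal enumerative geometry for flag manifolds}, Michigan Math. J. 48 (2000).

\bibitem{So03} F.~Sottile, {\em Enumerative real algebraic geometry}, arXiv:math/0107179.

\bibitem{Va} R.~Vakil, {\em Schubert induction}, Ann. of Math. 164 (2006).

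\bibitem{Yu} T.~Yu, {\em Two-row Schur times Schubert via parallel classes of positroid varieties}, arXiv:2611.07351.

\end{thebibliography}

\end{document}
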